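# Brouwer's Thesis under Propositions as Types

Claude

*Autonomous unpublished manuscript*

## Abstract

Brouwer held that a function from sequences of natural numbers to natural numbers reads only a finite part of its argument. Escardó and Xu showed that intensional Martin-Löf type theory refutes this when existence is read as a Σ-type. The principle they refute makes two claims: that extensional functionals are continuous, and that all functionals are extensional. Their proof also uses the ξ-rule. We show that no contradiction remains if either the second claim or the ξ-rule is given up.

Our first model validates intensional type theory with ξ, η and a hierarchy of universes. In it, every extensional functional is computed by a well-founded tree, with the tree supplied by a Σ-type. Continuous choice and monotone bar induction follow, without any truncation.

Our second model validates the same principle for all functionals, in a type theory with equality reflection and a restricted ξ-rule. The only contractions it has to forbid under a binder are those for functions whose domain may be the natural numbers.

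Both models are built from one coherence space of untyped programs, in which the modulus of continuity is a stable function.

> *"Begin at the beginning," the King said, very gravely, "and go on till you come to the end: then stop."*
> — Lewis Carroll

## 1 Introduction

### 1.1 Motivation

#### Continuity and Explicit Existence

Intuitionistic analysis rests on Brouwer's **continuity principle**: for every $f:\mathbb N^{\mathbb N}\to\mathbb N$ and every $\alpha$, there is an $n$ such that $f(\alpha)$ depends only on the first $n$ values of $\alpha$. **Brouwer's thesis** strengthens this by asking that $f$ be computed by a well-founded tree of questions about $\alpha$ [10, 19].

Martin-Löf type theory reads "there is" as a Σ-type, so a proof of the principle is a function that computes $n$. Kreisel's argument shows that such a function is incompatible with extensionality [11]. One might hope that intensional type theory escapes this. Escardó and Xu proved that it does not: if all functionals are continuous, then $0=1$ [7]. Later work has therefore truncated the existential quantifier, or proved continuity externally for closed terms.

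#### Three Hypotheses

Unlike the formulas of intuitionistic analysis, a functional in intensional type theory need not respect pointwise equality of sequences. Since continuity implies that it does, the theorem of Escardó and Xu rests on three hypotheses:

- **(C)** every extensional functional is continuous, with the modulus given by a Σ-type;
- **(E)** every functional is extensional;
- **(ξ)** judgemental equality is preserved by λ-abstraction.

Only (C) is a claim about the continuum. The pair (E), (ξ) holds in the set-theoretic model, but the theorem says nothing about the other two pairs.

### 1.2 Goals of This Paper

We answer two questions that [7] leaves undecided and to which we know of no earlier answer.

- Is Brouwer's principle for extensional functionals consistent with full intensional type theory, under propositions as types?
- Is the unrestricted principle consistent with dependent type theory once ξ is removed?

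The answer is yes in both cases, even for Brouwer's thesis.

### 1.3 Key Contributions

- Proving that Brouwer's thesis for extensional functionals is consistent with intensional type theory, including ξ (theorem 4.4).
- Proving that Brouwer's thesis for all functionals is consistent with a type theory that has equality reflection and a restricted ξ-rule (theorem 4.5).
- Concluding that any two of (C), (E) and (ξ) are consistent (corollary 4.6).
- Deriving untruncated continuous choice and bar induction, as well as a type of sequences with extensional equality on which every functional is continuous (section 5).

### 1.4 Outline

Section 2 fixes the syntax and recalls coherence spaces. Section 3 builds a space of untyped programs and a stable map that turns functionals into trees. Section 4 uses these to interpret both type theories. Section 5 draws consequences inside type theory, and section 6 compares our results with earlier work. Our metatheory is classical set theory.

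## 2 Preliminaries

### 2.1 Syntax of Type Theories

We write $\mathbf T$ for intensional Martin-Löf type theory with typed judgemental equality $\equiv$ and the types
$$\mathbf 0,\quad \mathbb N,\quad \mathsf K,\quad \Pi_{x:A}B,\quad \Sigma_{x:A}B,\quad \mathsf{Id}_A(a,b),\quad \mathsf U_i\ (i\in\mathbb N),\quad \mathsf{El}(a).$$
We abbreviate $\mathsf{Id}_A(a,b)$ to $a=b$. Both Π- and Σ-types have η-rules. Each abstraction $\lambda_{x:A}t$ records its domain. We suppress all other annotations, as our models ignore them.

The type $\mathsf K$ of **Brouwer trees** has constructors $\mathsf{leaf}(n)$, for $n:\mathbb N$, and $\mathsf{node}(g)$, for $g:\mathbb N\to\mathsf K$. The types $\mathbf 0$, $\mathbb N$, $\mathsf K$ and $\mathsf{Id}$ have their usual dependent eliminators. For $\mathsf K$, the computation rules are
$$\begin{aligned}
\mathsf{rec}_{\mathsf K}(n.l;\,g\,r.s;\,\mathsf{leaf}(m))&\equiv l[m/n],\\
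\mathsf{rec}_{\mathsf K}(n.l;\,g\,r.s;\,\mathsf{node}(h))&\equiv s[h/g,\ \lambda_{k:\mathbb N}\mathsf{rec}_{\mathsf K}(n.l;\,g\,r.s;\,h\,k)/r].
\end{aligned}$$

The universes are cumulative and à la Tarski. Each $\mathsf U_i$ has codes $\mathsf{emp}$, $\mathsf{nat}$, $\mathsf{tre}$, $\mathsf u_j$ for $j<i$, $\mathsf{pi}(a,b)$, $\mathsf{sig}(a,b)$ and $\mathsf{id}(a,x,y)$. Here $a:\mathsf U_i$, $b:\mathsf{El}(a)\to \mathsf U_i$ and $x,y:\mathsf{El}(a)$. The codes decode as expected. For instance, $\mathsf{El}(\mathsf{pi}(a,b))\equiv\Pi_{x:\mathsf{El}(a)}\mathsf{El}(b\,x)$.

Judgemental equality satisfies all congruence rules, including
$$\frac{\Gamma,x:A\vdash t\equiv u:B}{\Gamma\vdash\lambda_{x:A}t\equiv\lambda_{x:A}u:\Pi_{x:A}B}\ (\xi).$$
It also satisfies **replacement**: $a\equiv a'$ implies $t[a/x]\equiv t[a'/x]$. We write UIP for the axiom that any two elements of an identity type are propositionally equal.

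Call a redex **unsafe** if it is a β- or η-redex for an abstraction whose domain is $\mathbb N$ or has the form $\mathsf{El}(a)$. All other instances of the computation rules and η-rules for terms are **safe**.

**Definition 2.1 (The Weak Theory).** The theory $\mathbf W$ is obtained from $\mathbf T$ by deleting ξ and adding three rules.

1. The rule ξ, for the domain $A=\mathbb N$ only.
2. Equality reflection: from $p:a=b$, infer $a\equiv b$.
3. Safe reduction: if $t$ and $u$ have the same type and $u$ is obtained from $t$ by contracting a safe redex anywhere, even under binders, then $t\equiv u$.

Thus $\mathbf W$ keeps replacement and all other congruence rules, including those for type formers, eliminators and domain annotations. By rules 1 and 2 and η, it proves function extensionality for functions with domain $\mathbb N$.

### 2.2 Continuity Principles

Put $\mathbb B:=\mathbb N\to\mathbb N$ and $0^\omega:=\lambda_{k:\mathbb N}0$. We write $\alpha\approx\beta$ for $\Pi_k\,\alpha k=\beta k$, and $\alpha=_n\beta$ for $\Pi_k\,k<n\to\alpha k=\beta k$. For $f:\mathbb B\to\mathbb N$, define
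$$\mathsf{Ext}(f):=\Pi_{\alpha,\beta}\ \alpha\approx\beta\to f\alpha=f\beta,\qquad
\mathsf{Cont}(f):=\Pi_\alpha\Sigma_n\Pi_\beta\ \alpha=_n\beta\to f\alpha=f\beta.$$
Then (C) is $\Pi_f\,\mathsf{Ext}(f)\to\mathsf{Cont}(f)$ and (E) is $\Pi_f\,\mathsf{Ext}(f)$. Their conjunction is logically equivalent to $\Pi_f\,\mathsf{Cont}(f)$.

**Theorem 2.2 (Escardó and Xu [7]).** $\mathbf T$ proves $(\Pi_f\,\mathsf{Cont}(f))\to 0=1$.

By recursion on $\mathsf K$, we define how a tree reads a sequence from position $i$ onwards, and where it stops:
$$\begin{aligned}
\mathsf{run}(\mathsf{leaf}(n),\alpha,i)&\equiv n,&\mathsf{run}(\mathsf{node}(g),\alpha,i)&\equiv\mathsf{run}(g(\alpha i),\alpha,i+1),\\
\mathsf{len}(\mathsf{leaf}(n),\alpha,i)&\equiv i,&\mathsf{len}(\mathsf{node}(g),\alpha,i)&\equiv\mathsf{len}(g(\alpha i),\alpha,i+1).
\end{aligned}$$
These equations are derivable without ξ. We write $t\langle\alpha\rangle:=\mathsf{run}(t,\alpha,0)$.

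**Lemma 2.3 (Trees Are Continuous).** Without ξ, one can prove that $\alpha=_{\mathsf{len}(t,\alpha,0)}\beta$ implies $t\langle\alpha\rangle=t\langle\beta\rangle$.

*Proof.* We show by induction on $t$, for all $i$, that $i\le\mathsf{len}(t,\alpha,i)$ and that agreement of $\alpha$ and $\beta$ below $\mathsf{len}(t,\alpha,i)$ implies $\mathsf{run}(t,\alpha,i)=\mathsf{run}(t,\beta,i)$. This is immediate for a leaf. At a node, the induction hypothesis gives $\mathsf{len}(t,\alpha,i)\geq i+1$. Hence $\alpha i=\beta i$, so both runs enter the same subtree, to which the induction hypothesis applies. ∎

**Definition 2.4 (Brouwer's Thesis).** The unrestricted thesis is the type
$$\mathsf{BT}_{\mathrm{all}}:=\Pi_{f:\mathbb B\to\mathbb N}\Sigma_{t:\mathsf K}\Pi_{\alpha:\mathbb B}\ f\alpha=t\langle\alpha\rangle.$$
The type $\mathsf{BT}$ is the Σ-type of maps $c:\mathbb B\to\mathbb B$ together with proofs of

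1. $\Pi_\alpha\ c\,\alpha\approx\alpha$;
2. $\Pi_{\alpha,\beta}\ \alpha\approx\beta\to c\,\alpha=c\,\beta$;
3. $\Pi_{f:\mathbb B\to\mathbb N}\Sigma_{t:\mathsf K}\Pi_{\alpha:\mathbb B}\ f(c\,\alpha)=t\langle\alpha\rangle$.

In words, $c$ chooses a canonical copy of each sequence, and every functional is computed by a tree on these copies. If $f$ is extensional, then $f\alpha=f(c\,\alpha)$, so the tree computes $f$ itself. By lemma 2.3, $\mathsf{BT}$ implies (C), while $\mathsf{BT}_{\mathrm{all}}$ implies both (C) and (E).

### 2.3 Coherence Spaces

We recall some standard material [3, 8]. A **coherence space** is a set of tokens with a reflexive symmetric relation. We write $x\in X$ to mean that $x$ is a clique of $X$. A map on cliques is **stable** if it is monotone, preserves directed unions, and preserves the intersection of any two cliques whose union is a clique.

Coherence spaces and stable maps form a cartesian closed category with countable products. The tokens of the exponential $X\Rightarrow Y$ are pairs $(a,y)$ of a finite clique of $X$ and a token of $Y$. Two such tokens $(a,y)$ and $(a',y')$ are coherent if, whenever $a\cup a'$ is a clique, $y$ and $y'$ are coherent and $y=y'$ implies $a=a'$. A clique $F$ of $X\Rightarrow Y$ represents the map
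$$F(x)=\{y\mid (a,y)\in F\text{ for some }a\subseteq x\}.$$
The least fixed point operator is stable.

The **flat** space $\mathsf N$ has cliques $\emptyset$ and $\{n\}$ for $n\in\mathbb N$, and we often write $n$ for $\{n\}$. There is a stable conditional $\mathsf{cond}:\mathsf N\times X^\omega\to X$ with $\mathsf{cond}(n,\vec x)=x_n$ and $\mathsf{cond}(\emptyset,\vec x)=\emptyset$.

Consequently, anything defined from stable maps by abstraction, application, tupling, conditionals and recursion is stable. We use this without further comment.

## 3 A Stable Model of Untyped Computation

### 3.1 A Reflexive Coherence Space

The domain equation below is of the kind used in continuation semantics [17].

**Lemma 3.1 (A Space of Programs).** There is a coherence space $D$ such that $D\cong D\Rightarrow D$ and $D\cong D\times D$, and of which $\mathsf N$ is a stable retract.

*Proof.* Let $R=\mathsf N^\omega$. The operation $X\mapsto(X^\omega\Rightarrow R)$ preserves inclusions of induced subgraphs. It also preserves unions of chains, since each token of the result mentions only finitely many tokens of $X$. Iterating from the empty space gives $D=(D^\omega\Rightarrow R)$. Then
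$$D\Rightarrow D\ \cong\ (D\times D^\omega)\Rightarrow R\ \cong\ D,\qquad D\times D\ \cong\ D^\omega\Rightarrow(R\times R)\ \cong\ D.$$
Finally, $\mathsf N$ is a retract of $R$, and $R$ is a retract of $D$ through constant functions and evaluation at $\emptyset$. ∎

We write $d\cdot e$ for application in $D$, $\Lambda e.\varphi(e)$ for the abstraction of a stable map $\varphi$, and $\langle d,e\rangle$ for pairing. The β- and η-laws for functions and for pairs hold for all elements of $D$.

We number the constructors of our syntax: $\mathsf{zero}$, $\mathsf{succ}$, $\mathsf{leaf}$, $\mathsf{node}$, $\mathsf{refl}$ (treated as nullary) and the constructors of codes. We represent $\mathsf c(d_1,\dots,d_r)$ by the pair of the number of $\mathsf c$, embedded in $D$, and the tuple of the arguments. Reading that number back gives a stable map $\mathsf{tag}:D\to\mathsf N$. Constructors are therefore injective and have disjoint ranges. Case analysis on $\mathsf c(d_1,\dots,d_r)$ selects the branch for $\mathsf c$, whatever the $d_i$ are.

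The **numerals** are $\bar n=\mathsf{succ}^n(\mathsf{zero})$. Recursion gives a stable map $\mathsf{val}:D\to\mathsf N$ with $\mathsf{val}(\bar n)=n$. The conditional gives a stable map $\mathsf{num}:\mathsf N\to D$ with $\mathsf{num}(n)=\bar n$.

### 3.2 Strict Functions

**Definition 3.2 (Strict Part).** The **strict part** of $d\in D$ is
$$d^s:=\Lambda e.\ \mathsf{cond}\big(\mathsf{val}(e),\,(d\cdot\bar n)_{n\in\mathbb N}\big).$$
We call $d$ **strict** if $d=d^s$.

The map $d\mapsto d^s$ is stable, and two properties are immediate from its definition.

- **(S1)** $d^s\cdot\bar n=d\cdot\bar n$ for all $n$.
- **(S2)** If $d\cdot\bar n=e\cdot\bar n$ for all $n$, then $d^s=e^s$.

It follows that $d^s$ is strict, and that strict elements agreeing on numerals are equal.

The cliques of $\mathsf S:=\mathsf N^\omega$ are the partial functions from $\mathbb N$ to $\mathbb N$. Each has a name in $D$, given by the stable map
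$$[\alpha]:=\Lambda e.\ \mathsf{cond}\big(\mathsf{val}(e),\,(\mathsf{num}(\alpha_n))_{n\in\mathbb N}\big).$$
This name is strict. If $\alpha$ is total and $d\cdot\bar n=\overline{\alpha(n)}$ for all $n$, we call $\alpha$ the **graph** of $d$. In that case $d^s=[\alpha]$.

### 3.3 Moduli and Trees

For a finite $a\in\mathsf S$, let $|a|$ be the least $n$ such that $a$ is undefined from $n$ onwards. The next map is a version of Longley's modulus functional [12].

**Lemma 3.3 (The Modulus Is Stable).** For $F\in\mathsf S\Rightarrow\mathsf N$ and $\alpha\in\mathsf S$, there is at most one token $(a,k)\in F$ with $a\subseteq\alpha$. Put $\mathsf{mod}(F,\alpha)=|a|$ if there is one, and $\mathsf{mod}(F,\alpha)=\emptyset$ otherwise. Then $\mathsf{mod}$ is stable. Moreover, if $\mathsf{mod}(F,\alpha)=n$ and $\beta$ agrees with $\alpha$ below $n$, then $\mathsf{mod}(F,\beta)=n$ and $F(\beta)=F(\alpha)$.

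*Proof.* Suppose that $(a,k),(a',k')\in F$ and $a,a'\subseteq\alpha$. Then $a\cup a'$ is a clique, so $k$ and $k'$ are coherent. As $\mathsf N$ is flat, $k=k'$, and hence $a=a'$. We call this unique token the witness for $(F,\alpha)$.

A witness is finite and persists when $F$ and $\alpha$ grow, so $\mathsf{mod}$ is monotone and preserves directed unions. Suppose that $(F,\alpha)$ and $(F',\alpha')$ both have witnesses and have a common upper bound. Both witnesses then equal the witness for that bound, which is therefore also a witness for $(F\cap F',\alpha\cap\alpha')$. This proves stability.

For the last claim, the witness $(a,k)$ for $(F,\alpha)$ satisfies $a\subseteq\beta$. ∎

**Remark 3.4.** Stability matters here. Consider the constant functional $0$ and the functional that returns $0$ after reading $\alpha(0)$. They have different moduli, yet the second lies below the first in the pointwise order. So $\mathsf{mod}$ does not exist in Scott's model. In the stable order, the two are incomparable.

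Let $\mathcal K\subseteq D$ be the least set that contains every $\mathsf{leaf}(\bar n)$, and contains $\mathsf{node}(g)$ whenever $g$ is strict and $g\cdot\bar n\in\mathcal K$ for all $n$. The **walk** through $t\in\mathcal K$ along a total $\alpha$ starts at $t$. At step $i$, it moves from $\mathsf{node}(g)$ to $g\cdot\overline{\alpha(i)}$, until it reaches a leaf.

**Theorem 3.5 (Trees from Functionals).** There is a stable map $\mathsf{tree}:D\to D$ with the following property. If $f\cdot[\alpha]$ is a numeral for every total $\alpha$, then $\mathsf{tree}(f)\in\mathcal K$, and the walk through $\mathsf{tree}(f)$ along any total $\alpha$ ends in $\mathsf{leaf}(f\cdot[\alpha])$.

*Proof.* Put $F_f(\alpha):=\mathsf{val}(f\cdot[\alpha])$, so that $f\mapsto F_f$ is a stable map from $D$ to $\mathsf S\Rightarrow\mathsf N$. Overwriting one position, written $\alpha[n\mapsto v]$, is stable as well, since each of its components is a conditional on $n$. Define $\mathsf{grow}:D\times\mathsf S\times\mathsf N\to D$ recursively by
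$$\mathsf{grow}(f,\alpha,n)=\begin{cases}\mathsf{leaf}(f\cdot[\alpha])&\text{if }\mathsf{mod}(F_f,\alpha)\le n,\\[2pt]
\mathsf{node}\big((\Lambda e.\ \mathsf{grow}(f,\alpha[n\mapsto\mathsf{val}(e)],n+1))^s\big)&\text{if }\mathsf{mod}(F_f,\alpha)>n,\end{cases}$$
with value $\emptyset$ if either side of the comparison is $\emptyset$. Let $\mathsf{tree}(f):=\mathsf{grow}(f,0^\omega,0)$.

Now fix $f$ as in the statement, so that $\mathsf{mod}(F_f,\alpha)$ is a number for every total $\alpha$. For a finite sequence $\sigma$ of length $n$, let $\sigma0^\omega$ be its extension by zeros, and put $t_\sigma:=\mathsf{grow}(f,\sigma0^\omega,n)$. Call $\sigma$ **secured** if $\mathsf{mod}(F_f,\sigma0^\omega)\le n$. There are two cases.

- If $\sigma$ is secured, then $t_\sigma=\mathsf{leaf}(f\cdot[\sigma0^\omega])\in\mathcal K$.
- Otherwise, $t_\sigma=\mathsf{node}(g)$ for a strict $g$ with $g\cdot\bar k=t_{\sigma k}$ for all $k$.

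Every total $\alpha$ has a secured prefix. Indeed, let $n=\mathsf{mod}(F_f,\alpha)$ and let $\sigma$ be the prefix of $\alpha$ of length $n$. Lemma 3.3 gives $\mathsf{mod}(F_f,\sigma0^\omega)=n$.

If $t_\sigma\notin\mathcal K$, then $\sigma$ is not secured and $t_{\sigma k}\notin\mathcal K$ for some $k$. So if $\mathsf{tree}(f)\notin\mathcal K$, repeatedly choosing the least such $k$ would produce a total sequence without a secured prefix. Hence $\mathsf{tree}(f)\in\mathcal K$.

The walk along $\alpha$ ends in $t_\sigma$, where $\sigma$ is the shortest secured prefix of $\alpha$. Since $\alpha$ agrees with $\sigma0^\omega$ below $\mathsf{mod}(F_f,\sigma0^\omega)$, lemma 3.3 gives $F_f(\alpha)=F_f(\sigma0^\omega)$. The numerals $f\cdot[\alpha]$ and $f\cdot[\sigma0^\omega]$ are therefore equal. ∎

## 4 Two Realizability Models

We construct a **lazy model** of $\mathbf T$ and a **strict model** of $\mathbf W$ simultaneously. Their definitions differ only in the stable map $\mathsf{lam}:\mathsf N\times D\to D$ that interprets abstraction.

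- In the lazy model, $\mathsf{lam}(\kappa,d)=d$.
- In the strict model, $\mathsf{lam}(\mathsf{nat},d)=d^s$, $\ \mathsf{lam}(\kappa,d)=d$ for every other number $\kappa$, and $\mathsf{lam}(\emptyset,d)=\emptyset$.

### 4.1 Interpretation of Terms

An **environment** $\rho$ assigns an arbitrary element of $D$ to each variable. By simultaneous recursion on raw syntax, we define an element $[\![t]\!]\rho\in D$ for each term $t$ and a **flag** $\mathsf{fl}(A)\rho\in\mathsf N$ for each type $A$. Both are stable in $\rho$.

The flag of $\mathsf{El}(a)$ is $\mathsf{tag}([\![a]\!]\rho)$. The flag of any other type is the number of the code constructor that matches its outermost type former.

Variables, applications, pairs, projections and constructors are interpreted by the corresponding operations on $D$. For abstractions, we put
$$[\![\lambda_{x:A}t]\!]\rho:=\mathsf{lam}\big(\mathsf{fl}(A)\rho,\ \Lambda e.[\![t]\!]\rho[x\mapsto e]\big).$$
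The eliminator for $\mathbf 0$ denotes $\emptyset$. The identity eliminator $\mathsf J(x.d;a,b,p)$ denotes $[\![d]\!]\rho[x\mapsto[\![a]\!]\rho]$.

The two recursors apply a function $Q$ to their main argument, where $Q$ is defined by recursion and case analysis on tags. For $\mathsf{rec}_{\mathbb N}(z;k\,y.s;-)$, its equations are
$$Q(\mathsf{zero})=[\![z]\!]\rho,\qquad Q(\mathsf{succ}(e))=[\![s]\!]\rho[k\mapsto e,\ y\mapsto Q(e)].$$
For $\mathsf{rec}_{\mathsf K}(n.l;g\,r.s;-)$, they are
$$Q(\mathsf{leaf}(e))=[\![l]\!]\rho[n\mapsto e],\qquad Q(\mathsf{node}(h))=[\![s]\!]\rho\big[g\mapsto h,\ r\mapsto\mathsf{lam}(\mathsf{nat},\Lambda e.Q(h\cdot e))\big].$$

### 4.2 Interpretation of Types

**Definition 4.1 (Semantic Types).** A **semantic type** $X$ is a subset of $D$ together with a number $\kappa_X$, called its flag. We require that the subset be the set of numerals if $\kappa_X=\mathsf{nat}$.

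Given a semantic type $X$, a family $(Y_e)_{e\in X}$ of semantic types and elements $x,y\in X$, we define
$$\begin{aligned}
\Pi(X,Y)&:=\{d\mid \mathsf{lam}(\kappa_X,d)=d\text{ and }d\cdot e\in Y_e\text{ for all }e\in X\},\\
\Sigma(X,Y)&:=\{\langle e,d\rangle\mid e\in X,\ d\in Y_e\},\\
\mathsf{Id}(X,x,y)&:=\{\mathsf{refl}\}\text{ if }x=y,\text{ and the empty set otherwise}.
\end{aligned}$$
We interpret $\mathbf 0$ by the empty set and $\mathbb N$ by the set of numerals. We interpret $\mathsf K$ by the least set that contains every $\mathsf{leaf}(\bar n)$, and contains $\mathsf{node}(g)$ whenever $\mathsf{lam}(\mathsf{nat},g)=g$ and it contains every $g\cdot\bar n$. In both models, this set includes $\mathcal K$. Each of these semantic types carries the flag of its code constructor.

For universes, we use an inductive definition of codes, as is usual in realizability [2]. By recursion on $i$, let $\Downarrow_i$ be the least relation between $D$ and semantic types that satisfies the following clauses, and let $\mathcal U_i$ be its domain.

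- The codes $\mathsf{emp}$, $\mathsf{nat}$ and $\mathsf{tre}$ are related to the interpretations of $\mathbf 0$, $\mathbb N$ and $\mathsf K$.
- For $j<i$, the code $\mathsf u_j$ is related to $\mathcal U_j$, with flag $\mathsf u_j$.
- If $a\Downarrow_iX$ and $b\cdot e\Downarrow_iY_e$ for all $e\in X$, then $\mathsf{pi}(a,b)\Downarrow_i\Pi(X,Y)$ and $\mathsf{sig}(a,b)\Downarrow_i\Sigma(X,Y)$.
- If $a\Downarrow_iX$ and $x,y\in X$, then $\mathsf{id}(a,x,y)\Downarrow_i\mathsf{Id}(X,x,y)$.

These relations increase with $i$. Since constructors are injective and disjoint, induction on derivations shows that their union $\Downarrow$ is a partial function. It also shows that $a\Downarrow X$ implies $\mathsf{tag}(a)=\kappa_X$.

We now interpret raw types by a partial operation $[\![A]\!]\rho$. It sends $\mathsf U_i$ to $\mathcal U_i$, and $\mathsf{El}(a)$ to the $X$ with $[\![a]\!]\rho\Downarrow X$. It sends the other type formers to the operations above. Whenever $[\![A]\!]\rho$ is defined, its flag is $\mathsf{fl}(A)\rho$.

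**Lemma 4.2 (Substitution).** For every environment $\rho$, we have $[\![t[u/x]]\!]\rho=[\![t]\!]\rho[x\mapsto[\![u]\!]\rho]$. The same holds for flags and for types, where for types one side is defined exactly when the other is. All three interpretations depend only on the values of free variables.

*Proof.* By simultaneous induction on raw syntax. Each clause depends only on the interpretations and flags of the immediate subexpressions, and substitution does not change the outermost former of a type. ∎

### 4.3 Soundness

An environment $\rho$ is **valid** for $\Gamma$ if, for every $x:A$ in $\Gamma$, the semantic type $[\![A]\!]\rho$ is defined and contains $\rho(x)$.

**Theorem 4.3 (Soundness).** Consider $\mathbf T$ with the lazy model, or $\mathbf W$ with the strict model. For every $\rho$ valid for $\Gamma$:

1. if $\Gamma\vdash A\ \mathsf{type}$, then $[\![A]\!]\rho$ is defined;
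2. if $\Gamma\vdash A\equiv B$, then $[\![A]\!]\rho=[\![B]\!]\rho$, flags included;
3. if $\Gamma\vdash t:A$, then $[\![t]\!]\rho\in[\![A]\!]\rho$;
4. if $\Gamma\vdash t\equiv u:A$, then $[\![t]\!]\rho=[\![u]\!]\rho\in[\![A]\!]\rho$.

In the lazy model, the equation $[\![t]\!]\rho=[\![u]\!]\rho$ in 4 holds for **all** environments, valid or not.

*Proof.* We use induction on derivations. The structural rules, conversion and replacement follow from lemma 4.2. Formation and congruence for types are immediate, since $\Pi(X,Y)$ and $\Sigma(X,Y)$ depend only on $X$ and on the $Y_e$ with $e\in X$.

*Functions.* Let $X=[\![A]\!]\rho$. In both models, $\mathsf{lam}(\kappa_X,-)$ is idempotent and
$$\mathsf{lam}(\kappa_X,d)\cdot e=d\cdot e\quad\text{for all }e\in X.$$
The only non-trivial case is $\kappa_X=\mathsf{nat}$ in the strict model, where $e$ is a numeral and (S1) applies. This gives the introduction rule and, with lemma 4.2, the β-rule. The elimination rule holds by the definition of $\Pi(X,Y)$. For η, we have
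$$[\![\lambda_{x:A}\,t\,x]\!]\rho=\mathsf{lam}(\kappa_X,[\![t]\!]\rho)=[\![t]\!]\rho.$$

*Pairs and the empty type.* The rules for Σ-types follow from $D\cong D\times D$. The elimination rule for $\mathbf 0$ holds vacuously.

*Numbers and trees.* The introduction rules hold by definition. The elimination rules follow by induction on the numeral or the tree. At $\mathsf{node}(h)$, the induction hypothesis and the two facts about $\mathsf{lam}$ above show that the value bound to $r$ lies in the required function type. The computation rules are the defining equations of $Q$, read through lemma 4.2, so they hold in all environments.

*Identity types.* If $p\in\mathsf{Id}(X,x,y)$, then $x=y$ and $p=\mathsf{refl}$. The motive at $(x,y,p)$ is thus the motive at $(x,x,\mathsf{refl})$, which justifies the elimination rule. The computation rule holds in all environments, by lemma 4.2.

*Universes.* The rules for codes and for decoding are the clauses defining $\Downarrow_i$. Cumulativity is the inclusion $\mathcal U_i\subseteq\mathcal U_{i+1}$.

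It remains to treat the congruence rules for terms and the additional rules of $\mathbf W$.

*The lazy model.* Here $\mathsf{lam}$ does nothing, so annotations are ignored and the β- and η-rules hold in all environments. We saw that the other computation rules do too. The interpretation is compositional, so every rule that derives one term equation from others preserves truth in all environments. This proves the final claim. In particular, it validates ξ.

*The strict model.* Congruence in an argument that is not under a binder is immediate. So is congruence in the branch of $\mathsf J$. Congruence in a domain annotation follows from 2, since equal types have equal flags.

For the recursors, suppose that two choices of branches agree on valid environments, and let $Q$ and $Q'$ be the resulting functions. Then $Q$ and $Q'$ agree on numerals or trees, by induction. At a node, the two values bound to $r$ are strict and agree on numerals, so they are equal.

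The rule ξ at domain $\mathbb N$ follows from (S2). Equality reflection follows from the definition of $\mathsf{Id}(X,x,y)$.

Finally, consider a safe redex. If it is a β- or η-redex for an abstraction, the flag of its domain is a constant other than $\mathsf{nat}$, so $\mathsf{lam}$ acts as the identity. Hence every safe redex has the same interpretation as its contractum in all environments. By compositionality, contracting it inside a term leaves the interpretation of that term unchanged. ∎

To validate a closed axiom, it now suffices to find an element of its interpretation. We then interpret a new constant by that element, and theorem 4.3 continues to hold. Consistency follows because $[\![\mathbf 0]\!]$ is empty.

### 4.4 Brouwer's Thesis

Three observations apply to both models.

- Every $d\in[\![\mathbb B]\!]$ has a total graph $\alpha$, and $d^s=[\alpha]$.
- For every total $\alpha$, we have $[\alpha]\in[\![\mathbb B]\!]$. So theorem 3.5 applies to every $f\in[\![\mathbb B\to\mathbb N]\!]$.
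- By soundness of the equations for $\mathsf{run}$, evaluating a tree in $\mathcal K$ at $d\in[\![\mathbb B]\!]$ returns the label of the leaf reached by walking along the graph of $d$.

Combining them, we obtain for all $f\in[\![\mathbb B\to\mathbb N]\!]$ and $d\in[\![\mathbb B]\!]$ that
$$\mathsf{tree}(f)\in[\![\mathsf K]\!]\qquad\text{and}\qquad \mathsf{tree}(f)\langle d\rangle=f\cdot d^s.\tag{$*$}$$
Since $\mathsf{tree}$ is stable, we may form the element
$$b:=\Lambda f.\ \langle\mathsf{tree}(f),\ \Lambda d.\,\mathsf{refl}\rangle\ \in D.$$

**Theorem 4.4 (Brouwer's Thesis with ξ).** The theory $\mathbf T+\mathrm{UIP}+\mathsf{BT}$ is consistent.

*Proof.* We use the lazy model. It validates UIP, because $\mathsf{refl}$ is the only element of any identity type. Interpret $c$ by $\Lambda d.\,d^s$, which lies in $[\![\mathbb B\to\mathbb B]\!]$ by (S1).

The equations in clause 1 of definition 2.4 are true by (S1). For clause 2, if $d\approx e$ is inhabited, then $d$ and $e$ agree on numerals, so $d^s=e^s$ by (S2). Both clauses are therefore realized by constant functions returning $\mathsf{refl}$. Clause 3 is realized by $b$, by $(*)$. ∎

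**Theorem 4.5 (Brouwer's Thesis for All Functionals).** The theory $\mathbf W+\mathsf{BT}_{\mathrm{all}}$ is consistent.

*Proof.* We use the strict model, where every $d\in[\![\mathbb B]\!]$ satisfies $d^s=d$. So $(*)$ reads $\mathsf{tree}(f)\langle d\rangle=f\cdot d$. The two Π-types in $\mathsf{BT}_{\mathrm{all}}$ have domains with flag $\mathsf{pi}$, so they impose no strictness condition. Hence $b\in[\![\mathsf{BT}_{\mathrm{all}}]\!]$. ∎

**Corollary 4.6 (Any Two out of Three).** Over $\mathbf T$ without ξ, the hypotheses (C), (E) and (ξ) are jointly inconsistent, while any two of them are consistent.

*Proof.* Joint inconsistency is theorem 2.2. The pair (E), (ξ) holds in the set-theoretic model. The pair (C), (ξ) is consistent by theorem 4.4, and the pair (C), (E) by theorem 4.5. ∎

## 5 Intuitionistic Analysis in Type Theory

In this section, we reason inside $\mathbf T+\mathrm{UIP}+\mathsf{BT}$.

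### 5.1 Continuous Choice and Bar Induction

A type family **respects** $\approx$ if its elements can be transported along pointwise equalities of its sequence arguments. Every formula of elementary analysis does so when read as a type, because its atomic formulas are equations between numbers. The following principles thus cover all instances of the corresponding schemata of intuitionistic analysis [19, chapter 4].

**Theorem 5.1 (Continuous Choice).** Let $R$ be a family that respects $\approx$.

1. If $\Pi_\alpha\Sigma_{n:\mathbb N}R(\alpha,n)$, then $\Sigma_{t:\mathsf K}\Pi_\alpha R(\alpha,t\langle\alpha\rangle)$.
2. If $\Pi_\alpha\Sigma_{\beta:\mathbb B}R(\alpha,\beta)$, then $\Sigma_{t:\mathbb N\to\mathsf K}\Pi_\alpha R(\alpha,\lambda_k(t\,k)\langle\alpha\rangle)$.

*Proof.* Let $h$ inhabit the hypothesis. For 1, apply clause 3 of $\mathsf{BT}$ to $\lambda_\alpha\mathsf{fst}(h\,\alpha)$, which need not be extensional. This gives a tree $t$ with $\mathsf{fst}(h(c\,\alpha))=t\langle\alpha\rangle$. Then $\mathsf{snd}(h(c\,\alpha))$ yields an element of $R(c\,\alpha,t\langle\alpha\rangle)$, which we transport along $c\,\alpha\approx\alpha$.

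For 2, let $t\,k$ be the tree for $\lambda_\alpha\mathsf{fst}(h\,\alpha)\,k$, and transport in both arguments. ∎

The usual derivation of bar induction now goes through. We code finite sequences by numbers, and write $\alpha|n$ for the prefix of $\alpha$ of length $n$.

**Theorem 5.2 (Monotone Bar Induction).** Let $P$ and $Q$ be families over finite sequences. Suppose that:

- $P(\sigma)\to P(\sigma k)$ and $P(\sigma)\to Q(\sigma)$ for all $\sigma$ and $k$;
- $(\Pi_kQ(\sigma k))\to Q(\sigma)$ for all $\sigma$;
- $\Pi_\alpha\Sigma_nP(\alpha|n)$.

Then $Q$ holds of the empty sequence.

*Proof.* The family $P(\alpha|n)$ respects $\approx$, so theorem 5.1 gives a tree $t$ with $\Pi_\alpha P(\alpha|t\langle\alpha\rangle)$. It suffices to show the following by induction on $u:\mathsf K$. For every $\sigma$, of length $i$, if $P(\alpha|\mathsf{run}(u,\alpha,i))$ holds for all $\alpha$ extending $\sigma$, then $Q(\sigma)$.

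Let $u=\mathsf{leaf}(n)$. For an extension $\tau$ of $\sigma$ of length at least $n$, the hypothesis at $\tau0^\omega$ and monotonicity give $P(\tau)$, hence $Q(\tau)$. Downward induction on the length of $\tau$ gives $Q(\sigma)$.

Let $u=\mathsf{node}(g)$. For $\alpha$ extending $\sigma k$, we have $\mathsf{run}(u,\alpha,i)=\mathsf{run}(g\,k,\alpha,i+1)$. The induction hypothesis gives $Q(\sigma k)$ for every $k$, hence $Q(\sigma)$. ∎

Both theorems also hold in $\mathbf W+\mathsf{BT}_{\mathrm{all}}$, with the identity in place of $c$. There, every family respects $\approx$.

### 5.2 A Baire Space with Extensional Equality

The extensionality hypothesis can be moved from the functionals into the type of sequences. Put $\mathbb S:=\Sigma_{\alpha:\mathbb B}\,(c\,\alpha=\alpha)$.

**Theorem 5.3 (Extensional Sequences).** Every sequence is pointwise equal to the first component of an element of $\mathbb S$, and pointwise equal elements of $\mathbb S$ are equal. Moreover, for **every** $F:\mathbb S\to\mathbb N$ we can construct a tree $t$ with $\Pi_{x:\mathbb S}\,F\,x=t\langle\mathsf{fst}\,x\rangle$.

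*Proof.* Clauses 1 and 2 of $\mathsf{BT}$ give $c(c\,\alpha)=c\,\alpha$. So $c$ lifts to a map $q:\mathbb B\to\mathbb S$ with $\mathsf{fst}(q\,\alpha)\approx\alpha$.

Suppose that $x,y:\mathbb S$ have first components $\alpha\approx\beta$. Then $\alpha=c\,\alpha=c\,\beta=\beta$, so $x=y$ by UIP.

Finally, let $t$ be the tree for $\lambda_\alpha F(q\,\alpha)$. For $x$ with first component $\alpha$, the elements $x$ and $q(c\,\alpha)$ are pointwise equal. Hence $F\,x=F(q(c\,\alpha))=t\langle\alpha\rangle$. ∎

### 5.3 What Becomes of the Diagonal Argument

The argument of [7] can still be carried out. It now produces a functional that is not extensional, in place of a contradiction.

Let $t_g$ be the tree that $\mathsf{BT}$ assigns to $g$, and put $M(g):=\mathsf{len}(t_g,0^\omega,0)$. By lemma 2.3, $0^\omega=_{M(g)}\beta$ implies $g(c\,\beta)=g(c\,0^\omega)$. Following [7], define
$$m:=M(\lambda_\alpha0),\qquad f:=\lambda_\beta\,M(\lambda_\alpha\,\beta(\alpha\,m)).$$

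**Theorem 5.4 (A Non-Extensional Functional).** We have $f(0^\omega)\equiv m$ and $f(c\,0^\omega)\neq m$.

*Proof.* The first equation follows from $0^\omega(\alpha\,m)\equiv0$ by ξ.

Suppose that $f(c\,0^\omega)=m$, and let $n=M(f)$. Let $\beta$ be $0$ at positions up to and including $n$, and $1$ afterwards. Then $f(c\,\beta)=m$. That is, $M(g)=m$ for $g:=\lambda_\alpha\,(c\,\beta)(\alpha\,m)$.

Let $\alpha$ be $n+1$ at position $m$, and $0$ elsewhere. Then $0^\omega=_m\alpha$, so
$$1=\beta(n+1)=g(c\,\alpha)=g(c\,0^\omega)=\beta(0)=0.\qquad∎$$

In the lazy model, $m=0$ and $f(c\,0^\omega)=1$. The sequence $0^\omega$ ignores its argument, whereas its copy evaluates the argument and so causes $\alpha(0)$ to be read.

In the strict model, $0^\omega$ is itself strict. What fails there is the first equation of theorem 5.4. Its proof contracts the unsafe redex $(\lambda_{k:\mathbb N}0)(\alpha\,m)$ under the binder for $\alpha$, which $\mathbf W$ does not allow.

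## 6 Comparison with Earlier Work

**Function realizability.** The consistency of Brouwer's principles for analysis goes back to Kleene [10]. The intensional continuous functionals provide a modulus functional for finite type arithmetic in combinatory form [18]. Theorem 4.5 can be seen as the dependently typed counterpart of that result, with universes and equality reflection. Since these constructions use combinatory abstraction, which does not validate ξ, they do not give theorem 4.4.

**Truncated and external continuity.** Escardó and Xu show that continuity with a truncated existential is consistent, as is uniform continuity on Cantor space with a Σ-type [7]. Rahli and Bickford [15] and Cohen and Rahli [4] realize truncated continuity using effects. Cohen, da Rocha Paiva, Rahli and Tosun construct Brouwer trees from effectfully computed moduli [5], and our passage from moduli to trees is of the same familiar kind. Escardó [6] and Baillon, Mahboubi and Pédrot [1] prove continuity externally, for definable functionals. In our models, the tree is an untruncated internal function of the functional.

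**Sequential functionals.** That a modulus of continuity can be a well-defined functional in a stable or sequential setting is known from the work of Longley [12] and van Oosten [13]. Interpreting intensional type theory by letting equality see undefined arguments is in the spirit of Streicher's models [16]. We combine these ideas with the strict part operation, which supplies the map $c$ in one model and the functions on $\mathbb N$ in the other.

**Church's thesis.** The rule ξ was also the obstacle to the consistency of Church's thesis in Σ-form. That was first proved without ξ [9], and later with it by Pédrot [14]. Together with Markov's principle, Church's thesis implies (C) by the Kreisel–Lacombe–Shoenfield theorem. However, it contradicts bar induction [19], so this route cannot give Brouwer's thesis.

## 7 Conclusions and Future Work

### 7.1 Conclusions

Brouwer's continuity principle, continuous choice and bar induction are all compatible with reading existence as a Σ-type. The contradiction of Escardó and Xu requires two further assumptions: that every functional is extensional, and that computation under a binder may discard a query to the bound sequence. Giving up either assumption restores consistency.

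### 7.2 Future Work

We have proved consistency, and have added Brouwer's thesis only as an axiom. We do not know whether (C) can be given reduction rules that preserve canonicity and decidable type checking. Our proof that trees are well-founded is also classical, and it would be interesting to determine the weakest intuitionistic metatheory in which the two models can be built.
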